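# Fourier sums under joint constraints on continuity and variation: a complete criterion and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esslamzadeh, Goodarzi, Hormozi and Lind characterized uniform convergence of Fourier series on $H^\omega\cap V_p[\nu]$, extending a theorem of Chanturiya. We solve this problem for every modulus of continuity and every variation defined by a symmetric norm. The criterion is made explicit for all Waterman and Schramm classes. In the same generality we find the worst-case error of the Fourier sums with its sharp constant, and the exact worst behaviour of individual functions. We also disprove the formula for the $K$-functional of $(BV_q,BV_p)$ suggested by those authors and prove the correct one.

## 1. Introduction

### 1.1. Notation

Except in Section 6, functions are real and $2\pi$-periodic. We write $S_nf$ for the $n$th Fourier sum and $\|\cdot\|$ for the uniform norm. The letter $C$ denotes absolute constants.

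Let $\omega\not\equiv0$ be a modulus of continuity, and put
$$\omega_n=\omega(1/n),\qquad B^\omega=\{f:|f(s)-f(t)|\le\omega(|s-t|)\ \text{for all }s,t\},\qquad H^\omega=\bigcup_{c>0}cB^\omega .$$

A *symmetric norm* $N$ is a norm on finitely supported sequences that is invariant under permutations and sign changes. Let $\mathcal D$ be the set of nonincreasing nonnegative sequences. For $x\in\mathcal D$ put $N(x)=\sup_mN(x_1,\dots,x_m,0,\dots)$. With $f([a,b])=f(b)-f(a)$, define
$$\operatorname{Var}_Nf=\sup N\big((f(I_j))_j\big),\qquad BV_N=\{f:\operatorname{Var}_Nf<\infty\}.$$
The supremum is over finite families of nonoverlapping arcs of the circle. Using subintervals of a fixed period instead gives the same space. There are two main examples.

* **The classes $V_p[\nu]$.** Let $1\le p<\infty$, let $\nu$ be positive and nondecreasing, and take
$$N(y)=\sup_m\nu(m)^{-1}\Big(\sum_{k\le m}(y_k^*)^p\Big)^{1/p},$$
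where $y^*$ is the decreasing rearrangement of $|y|$. Then $\operatorname{Var}_Nf\le1$ means that the modulus of $p$-variation $v_p(m,f)=\sup(\sum_{j\le m}|f(I_j)|^p)^{1/p}$ is at most $\nu(m)$ for all $m$.

* **Schramm's classes $\Phi BV$** [8]. Let $\phi_1\ge\phi_2\ge\cdots$ be increasing convex functions on $[0,\infty)$ that vanish exactly at $0$. Take $N(y)$ to be the infimum of the $c>0$ such that $\sum_j\phi_j(|y_{\pi(j)}|/c)\le1$ for all permutations $\pi$. The choices $\phi_j(t)=t/\lambda_j$, $t^p/\lambda_j$ and $\phi(t)$ give the Waterman class $\Lambda BV$, the Waterman–Shiba class $\Lambda BV^{(p)}$ and the Young class $V_\phi$.

Finally, put
$$\mathcal K=\{f\in B^\omega:\operatorname{Var}_Nf\le1\},\qquad \mathcal E_n=\sup_{f\in\mathcal K}\|f-S_nf\|.$$
We say that a class has *property* (U) if all its members have uniformly convergent Fourier series.

### 1.2. Known results

Esslamzadeh, Goodarzi, Hormozi and Lind [4, Theorem 5.2] proved that $H^\omega\cap V_p[\nu]$ has (U) if and only if
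$$\rho(n):=\min_{1\le r<n}\Big\{\omega_n\sum_{k\le r}\frac1k+\sum_{r<k<n}\frac{\nu(k)}{k^{1+1/p}}\Big\}\longrightarrow0. \tag{1.1}$$
They assume that $\nu^p$ is concave, $\nu(k)\to\infty$, $\nu(k)k^{-1/p}\to0$, and $\omega(t)/t\to\infty$ as $t\to0$. The case $p=1$ is due to Chanturiya [2].

When no modulus of continuity is prescribed, the problem was solved by Waterman [10] for $\Lambda BV$ and by Berezhnoi [1] for symmetric sequence spaces. Berezhnoi's condition is that $(1/k)$ lie in the Köthe dual of the sequence space.

For the size of the error, Nikol'skii [5] found the asymptotics of $\sup_{B^\omega}\|f-S_nf\|$ for concave $\omega$, and Efimov [3] treated general $\omega$. Under variation constraints, Oskolkov [6], Chanturiya [2] and the authors of [4] gave upper estimates with unspecified constants. Refined estimates are due to Popov and Semenova [7] for bounded variation, and to Semenova [9], with a sharp leading term, for bounded $p$-variation. These last two settings correspond to constant $\nu$.

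### 1.3. New results

For $x\in\mathcal D$ put
$$T_n(x)=\sum_{k=1}^n\frac{\min\{x_k,\omega_n\}}k .$$

**Theorem 1 (criterion).** For every $\omega$ and every symmetric norm $N$, the following are equivalent.

1. $H^\omega\cap BV_N$ has (U).
2. The Fourier series of every $f\in H^\omega\cap BV_N$ converges at $0$.
3. $T_n(x)\to0$ for every $x\in\mathcal D$ with $N(x)<\infty$.

For the quantitative results, write $\mu=n+\frac12$. For $a\ge0$ define
$$e_n(a)=\sup\Big\{\int_{-\pi/2}^{\pi/2}g(t)\sin t\,dt:\ |g(s)-g(t)|\le\min\{a,\omega(|s-t|/\mu)\}\Big\},$$
where $g$ ranges over functions on $[-\pi/2,\pi/2]$. For concave $\omega$ this is explicit:
$$e_n(a)=\int_0^{\pi/2}\min\{a,\omega(2t/\mu)\}\sin t\,dt. \tag{1.2}$$
Set
$$F_n(x)=\frac2{\pi^2}\sum_{k=1}^n\frac{e_n(x_k)}k .$$
By Lemma 2.1 below, $F_n(x)$ and $T_n(x)$ are comparable with absolute constants.

**Theorem 2 (exact asymptotics).** For all $\omega$, $N$ and $n$,
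$$\Big|\mathcal E_n-\sup_{x\in\mathcal D,\ N(x)\le1}F_n(x)\Big|\le C\omega_n .$$
Moreover $\omega_n=o(\mathcal E_n)$, so this is always an asymptotic equality.

**Theorem 3 (individual functions).** Let $r_n>0$ and $\omega_n=o(r_n)$.

(a) For every $f\in B^\omega$ there is $x\in\mathcal D$ such that $N(x)\le\operatorname{Var}_Nf$ for all $N$, and
$$\limsup_n\frac{\|f-S_nf\|}{r_n}\le\limsup_n\frac{F_n(x)}{r_n}.$$

(b) For every $x\in\mathcal D$ there is $f\in B^\omega$ such that $\operatorname{Var}_Nf\le N(x)$ for all $N$, and
$$\limsup_n\frac{S_nf(0)-f(0)}{r_n}\ge\limsup_n\frac{F_n(x)}{r_n}.$$

For the classes studied in [4] we obtain the following.

**Theorem 4.** Let $1\le p<\infty$, let $\nu$ be any positive nondecreasing sequence, and put $u_k=\min_{j\le k}\nu(j)j^{-1/p}$. Let $N$ be the norm defining $V_p[\nu]$.

(a) $H^\omega\cap V_p[\nu]$ has (U) if and only if $T_n(u)\to0$.

(b) If $\nu^p$ is concave, with $\nu(0)=0$, then
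$$\Big|\mathcal E_n-\frac2{\pi^2}\sum_{k=1}^n\frac1k\,e_n\Big(\frac{\nu(k)}{k^{1/p}}\Big)\Big|\le Cp\,\omega_n .$$

(c) If in addition $\nu$ is unbounded, there is a single $f\in\mathcal K$ with
$$\limsup_n|S_nf(0)-f(0)|/\mathcal E_n=1 .$$

Under the hypotheses of [4] we have $\rho(n)=T_n(u)+O(\omega_n)$. Thus (a) contains criterion (1.1) and removes its side conditions. Parts (b) and (c) give the exact rate, including the constant.

**Theorem 5.** Let $\Phi_m=\phi_1+\dots+\phi_m$, and let $\Phi_m'$ be its right derivative. Then $H^\omega\cap\Phi BV$ has (U) if and only if
$$\lim_{R\to\infty}\limsup_{n\to\infty}G_n(R)=0,\qquad G_n(R)=\int_0^{\omega_n}\max_{1\le m\le n}\big(\log m-R\,\Phi_m'(t)\big)_+dt .$$

**Corollary 6.**

(a) $H^\omega\cap\Lambda BV$ fails (U) if and only if there is a sequence $n_j\to\infty$ with
$$\inf_j\omega(1/n_j)\log n_j>0\qquad\text{and}\qquad\sum_{k\le n_j}\frac1{\lambda_k}=o(\log n_j).$$

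(b) Let $\lambda_k=(k+2)/\log(k+2)$. Then $H^\omega\cap\Lambda BV^{(2)}$ has (U) if and only if $\omega_n\log n=O(1)$.

Part (a) says that divergence occurs exactly when the Dini–Lipschitz and Waterman conditions fail along a common sequence. Part (b) yields a class with (U) that lies in no $V_p[\nu]$ satisfying (1.1); see the end of Section 5.

To our knowledge, these results are new apart from the special cases listed in Section 1.2. The result on $K$-functionals is Theorem 7 in Section 6.

We use two classical ideas: Nikol'skii's division of the Dirichlet integral into half-periods, and the gluing of oscillating blocks used by Oskolkov and Chanturiya. Our blocks consist of nonnegative bumps, so gluing costs nothing in either constraint. In the converse direction, we extract from one function a single family of nonoverlapping arcs that accounts for its errors at infinitely many frequencies.

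## 2. Four lemmas

Put $h=h_n=\pi/\mu$. Then $\omega(h)\le4\omega_n$. The *cells*
$$J_k=\big[(k-\tfrac12)h,(k+\tfrac12)h\big],\qquad |k|\le n,$$
tile $[-\pi,\pi]$.

**Lemma 2.1.** The supremum defining $e_n(a)$ is attained by a nondecreasing function. The function $e_n$ is nondecreasing, $1$-Lipschitz, and constant on $[4\omega_n,\infty)$. It satisfies
$$\tfrac14\min\{a,\omega_n\}\le e_n(a)\le4\min\{a,\omega_n\}.$$
If $\omega$ is concave, then (1.2) holds.

*Proof.* Put $\psi(t)=\min\{a,\omega(t/\mu)\}$, which is nondecreasing and subadditive. Call $g$ admissible if $|g(s)-g(t)|\le\psi(|s-t|)$. Passing to the odd part preserves admissibility and the integral. By the Arzelà–Ascoli theorem there is therefore an odd maximizer $g$.

Let $\tilde g(t)=\operatorname{sgn}(t)\max_{|s|\le|t|}g(s)$. This function is odd and nondecreasing, and $\tilde g\ge g$ on $[0,\pi/2]$. We check that it is admissible. For $s,t\ge0$, choose $|s'|\le s$ and $|t'|\le t$ with $\tilde g(s)=g(s')$ and $\tilde g(t)=g(t')$. Then
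$$\tilde g(t)-\tilde g(-s)=g(t')-g(-s')\le\psi(t+s).$$
If $s\le t$, comparing $t'$ with the nearest point of $[-s,s]$ gives $\tilde g(t)-\tilde g(s)\le\psi(t-s)$. So $\tilde g$ is a nondecreasing maximizer.

Monotonicity of $e_n$ is clear, and the constraint involving $a$ is redundant when $a\ge\omega(h)$. Let $a<b$. Truncating an odd maximizer for $b$ at the levels $\pm a/2$ makes it admissible for $a$ and changes it by at most $(b-a)/2$. Hence $e_n(b)-e_n(a)\le b-a$.

The integral equals $\int_0^{\pi/2}(g(t)-g(-t))\sin t\,dt$, so
$$e_n(a)\le\int_0^{\pi/2}\psi(2t)\sin t\,dt\le\min\{a,4\omega_n\}.$$
If $\omega$ is concave, so is $\psi$. Then $\frac12\operatorname{sgn}(t)\psi(2|t|)$ is admissible, which proves (1.2).

For any $\omega$, the function $\psi(\max\{t,0\})$ is admissible. It is at least $\frac12\min\{a,\omega_n\}$ on $[\pi/3,\pi/2]$, which gives the lower bound. ∎

**Lemma 2.2.** For $f\in B^\omega$ and $\xi\in\mathbb R$, put
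$$c_k=\int_{-\pi/2}^{\pi/2}f(\xi+kh+t/\mu)\sin t\,dt .$$
Then
$$\Big|S_nf(\xi)-f(\xi)-\frac1{\pi^2}\sum_{1\le|k|\le n}\frac{(-1)^kc_k}{k}\Big|\le C\omega_n .$$

*Proof.* We may assume $\xi=0$ and $f(0)=0$. With $\kappa(t)=1/(2\sin(t/2))$,
$$S_nf(0)=\frac1\pi\int_{-\pi}^\pi f(t)\kappa(t)\sin\mu t\,dt .$$
Let $\bar f$ be the step function equal to $f(kh)$ on $J_k$.

For $1\le k\le n$ put $t_k=(k-\frac12)h$. Since $\cos\mu t_k=\cos\mu\pi=0$, integration by parts gives
$$\gamma_k:=\int_{t_k}^\pi\kappa(t)\sin\mu t\,dt=\frac1\mu\int_{t_k}^\pi\kappa'(t)\cos\mu t\,dt .$$
On $(0,\pi]$ the function $-\kappa'$ is nonnegative, decreasing and at most $Ct^{-2}$. The second mean value theorem gives $|\gamma_k|\le Ck^{-2}$. Therefore
$$\Big|\int_0^\pi\bar f\kappa\sin\mu t\,dt\Big|=\Big|\sum_{k=1}^n\big(f(kh)-f((k-1)h)\big)\gamma_k\Big|\le C\omega_n .$$
The same bound holds on $[-\pi,0]$.

It remains to treat $f-\bar f$, which is bounded by $4\omega_n$. The cell $J_0$ contributes at most $C\omega_n$, because $|\kappa(t)\sin\mu t|\le\mu$. On $J_k$ with $k\ne0$,
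$$\Big|\kappa(t)-\frac1{kh}\Big|\le C\Big(1+\frac1{k^2h}\Big).$$
Replacing $\kappa$ by $1/(kh)$ on all these cells thus costs at most $C\omega_n\sum_{k=1}^n(h+k^{-2})\le C\omega_n$. Finally, $\int_{J_k}(f-\bar f)\sin\mu t\,dt=(-1)^kc_k/\mu$ and $h\mu=\pi$. ∎

Let $o_k$ be the oscillation of $f$ on $\xi+J_k$. It equals $|f(I)|$ for some arc $I$ in that cell. By the definition of $e_n$,
$$|c_k|\le e_n(o_k)\le4\omega_n. \tag{2.1}$$
Let $A\subset\{k:1\le|k|\le n\}$, and suppose that $x\in\mathcal D$ dominates termwise the decreasing rearrangement of $(o_k)_{k\in A}$. Applying the rearrangement inequality separately to positive and negative $k$ gives
$$\frac1{\pi^2}\sum_{k\in A}\frac{|c_k|}{|k|}\le F_n(x). \tag{2.2}$$

A *bump* is a function in $B^\omega$ that vanishes outside an arc and, on that arc, rises monotonically from $0$ to some height and then falls monotonically to $0$. The two arcs of monotonicity are its *flanks*.

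We use the standard dominance property of symmetric norms (Ky Fan's theorem). It says that $N(y)\le N(x)$ whenever $y$ is finitely supported, $x\in\mathcal D$, and $\sum_{k\le m}y_k^*\le\sum_{k\le m}x_k$ for all $m$.

**Lemma 2.3.** Let $x\in\mathcal D$, and let $f$ be a finite or countable sum of bumps on nonoverlapping arcs. Suppose that the flanks are labelled by distinct positive integers, and that the flank labelled $l$ has height at most $x_l$. Then $f\in B^\omega$, and $\operatorname{Var}_Nf\le N(x)$ for every $N$.

*Proof.* The function $f$ is the pointwise supremum of its bumps, so $f\in B^\omega$.

Consider an arc $I=[s,t]$ with $f(t)>f(s)$. The point $t$ lies in a bump; let $[\alpha,\gamma]$ be its rising flank. Necessarily $s<\gamma$. Since $f\ge0=f(\alpha)$,
$$f(t)-f(s)\le f(\min\{t,\gamma\})-f(\max\{s,\alpha\}).$$
The right side is the variation of $f$ on $I\cap[\alpha,\gamma]$. Assign $I$ to this flank. Symmetrically, if $f(t)<f(s)$, assign $I$ to the falling flank of the bump containing $s$.

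For nonoverlapping arcs assigned to the same flank, the sum of the $|f(I)|$ is at most the height of that flank. Any $m$ arcs use at most $m$ flanks, so their absolute increments sum to at most $x_1+\dots+x_m$. The dominance property completes the proof. ∎

We now construct the blocks. Fix $x\in\mathcal D$ and $n$. For $i\ge1$ with $2i+1\le n$, let $g_i$ be a nondecreasing maximizer for $e_n(x_{4i})$, normalized by $g_i(-\pi/2)=0$. Define
$$\beta_i(t)=g_i\big(\mu\ell_i(t)-\tfrac\pi2\big),\qquad \ell_i(t)=\Big(h-\operatorname{dist}\big(t,(2i+\tfrac12)h+2\pi\mathbb Z\big)\Big)_+ .$$
Since $\ell_i$ is $1$-Lipschitz, $\beta_i$ is a bump. It rises on $J_{2i}$, falls on $J_{2i+1}$, and has height at most $x_{4i}$. Label the four flanks of $\beta_i(t)$ and $\beta_i(-t)$ by $4i-3,\dots,4i$. These labels satisfy the height condition of Lemma 2.3.

For integers $L\ge1$ and $M\ge0$ with $2M+1\le n$, put
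$$P_{n,L,M}(t)=\sum_{L\le i\le M}\big(\beta_i(t)+\beta_i(-t)\big).$$

**Lemma 2.4.** Suppose that $f\in B^\omega$ agrees with $P_{n,L,M}$ on the cells $J_k$ with $2L\le|k|\le2M+1$. Then
$$S_nf(0)-f(0)\ge F_n(x)-C\omega_n\Gamma,\qquad \Gamma=1+\log L+\log\frac n{M+1}.$$

*Proof.* Apply Lemma 2.2 with $\xi=0$. By (2.1), the other cells contribute at most $C\omega_n\Gamma$ in absolute value. For $L\le i\le M$ and $k\in\{2i,2i+1\}$, we have $(-1)^kc_k=e_n(x_{4i})$ and $c_{-k}=-c_k$. So the specified cells contribute
$$\frac2{\pi^2}\sum_{i=L}^M\Big(\frac1{2i}+\frac1{2i+1}\Big)e_n(x_{4i})\ \ge\ \frac2{\pi^2}\sum_{i=L}^M\frac{e_n(x_{4i})}i-C\omega_n .$$
By monotonicity, $e_n(x_{4i})/i\ge\sum_{k=4i}^{4i+3}e_n(x_k)/k$. The terms of $F_n(x)$ with $k<4L$ or $k>4M+3$ sum to at most $C\omega_n\Gamma$. ∎

## 3. Proofs of Theorems 1–3

**Proof of Theorem 2.** Given $f\in\mathcal K$ and $\xi$, let $x$ be the decreasing rearrangement of $(o_k)_{1\le|k|\le n}$. The cells do not overlap, so $N(x)\le1$. Lemma 2.2 and (2.2) give $|S_nf(\xi)-f(\xi)|\le F_n(x)+C\omega_n$.

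Conversely, let $x\in\mathcal D$ with $N(x)\le1$. Take $f=P_{n,1,M}$ with $M=\lfloor(n-1)/2\rfloor$. Lemma 2.3 gives $f\in\mathcal K$, and Lemma 2.4 gives $\mathcal E_n\ge F_n(x)-C\omega_n$.

Finally, fix $m$, and let $x$ consist of $m$ terms equal to $\omega_n$ followed by zeros. For large $n$ we have $N(x)\le1$ and $F_n(x)\ge(2\pi^2)^{-1}\omega_n\log m$. Since $m$ is arbitrary, $\mathcal E_n/\omega_n\to\infty$. ∎

**Proof of Theorem 3(a).** Let $|f-S_nf|$ attain its maximum at $\xi_n$. Choose an infinite set $\mathcal N$ of integers along which $\|f-S_nf\|/r_n$ tends to its upper limit and $\xi_n$ tends to a point $\xi$ of the circle.

We choose increasing $n_j\in\mathcal N$ and decreasing $\delta_j>0$ inductively, starting with $\delta_1=1$. Given $\delta_j$, take $n=n_j$ so large that
$$\operatorname{dist}(\xi_n,\xi)+h_n<\delta_j/2,\qquad \omega_n\big(1+\log(1/\delta_j)\big)\le r_n/j .$$
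Let $A_j$ be the set of $k$ with $1\le|k|\le\delta_j/(2h_n)$ and $\xi\notin\xi_n+J_k$. Call the corresponding cells $\xi_n+J_k$ *retained*. Their union is a compact subset of $\{t:0<\operatorname{dist}(t,\xi)<\delta_j\}$. Choose $\delta_{j+1}<\delta_j$ smaller than its distance from $\xi$.

At most two cells contain $\xi$, so
$$\sum_{1\le|k|\le n_j,\ k\notin A_j}\frac1{|k|}\le C\big(1+\log(1/\delta_j)\big). \tag{3.1}$$

The retained cells from all stages are mutually nonoverlapping. Stage $j$ has finitely many of them, and on each the oscillation of $f$ is at most $4\omega_{n_j}$, which tends to $0$. Hence the positive oscillations on all retained cells can be arranged in one sequence $x\in\mathcal D$, padded with zeros if necessary. Each initial segment of $x$ consists of absolute increments over nonoverlapping arcs. Thus $N(x)\le\operatorname{Var}_Nf$ for every $N$.

Lemma 2.2, together with (2.1), (2.2) and (3.1), gives
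$$\|f-S_{n_j}f\|\le F_{n_j}(x)+Cr_{n_j}/j .$$
Divide by $r_{n_j}$ and let $j\to\infty$. ∎

**Proof of Theorem 3(b).** Choose an infinite set $\mathcal N$ along which $F_n(x)/r_n$ tends to its upper limit. Put $n_0=1$, and choose $n_j\in\mathcal N$ with
$$n_j\ge16n_{j-1}^2,\qquad \omega_{n_j}(1+\log n_{j-1})\le r_{n_j}/j .$$
Let $L_j=n_{j-1}$, $M_j=\lfloor n_j/(16n_{j-1})\rfloor$, and $f=\sum_{j\ge1}P_{n_j,L_j,M_j}$.

Since
$$(2M_j+\tfrac32)h_{n_j}\le\frac{\pi}{4n_{j-1}}<\tfrac12h_{n_{j-1}},$$
the cells of block $j$ lie in $\{h_{n_j}<|t|<\frac12h_{n_{j-1}}\}$. These sets are disjoint. The index ranges $[L_j,M_j]\subset[n_{j-1},n_j)$ are also disjoint, so all flank labels are distinct. Lemma 2.3 gives $f\in B^\omega$ and $\operatorname{Var}_Nf\le N(x)$.

Lemma 2.4 applies at $n=n_j$ with $\Gamma\le C(1+\log n_{j-1})$. It gives
$$S_{n_j}f(0)-f(0)\ge F_{n_j}(x)-Cr_{n_j}/j,$$
which proves the claim. ∎

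**Proof of Theorem 1.** Clearly (1) implies (2).

If (3) fails, Theorem 3(b) with $r_n=1$ gives $f\in H^\omega\cap BV_N$ with $S_nf(0)\not\to f(0)$. By Fejér's theorem, $S_nf(0)$ cannot have any other limit. So (2) fails.

If (3) holds and $f\in H^\omega\cap BV_N$, rescale $f$ into $B^\omega$ and apply Theorem 3(a) with $r_n=1$. This gives (1). ∎

## 4. Proof of Theorem 4

If $x\in\mathcal D$ and $N(x)\le1$, then $x_k\le x_j\le\nu(j)j^{-1/p}$ for $j\le k$. Hence
$$x_k\le u_k\quad\text{for all }k. \tag{4.1}$$
With Theorems 1 and 2, this proves sufficiency in (a) and the upper bound in (b).

**The concave case.** Suppose $\nu^p$ is concave, with $\nu(0)=0$. Then $u_k=\nu(k)k^{-1/p}$. The sequence
$$\varepsilon_k=\big(\nu(k)^p-\nu(k-1)^p\big)^{1/p}$$
lies in $\mathcal D$ and satisfies $N(\varepsilon)=1$ and $\varepsilon_k\le u_k$. For $k\ge2$ we have $1\le(u_{k-1}/u_k)^p\le k/(k-1)$, and therefore
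$$u_k-\varepsilon_k\le\frac{u_k^p-\varepsilon_k^p}{u_k^{p-1}}=\frac{(k-1)(u_{k-1}^p-u_k^p)}{u_k^{p-1}}\le pk\,(u_{k-1}-u_k).$$
Summing gives
$$\sum_{k>m}\frac{u_k-\varepsilon_k}k\le p\,u_m\qquad(m\ge1). \tag{4.2}$$
By dominated convergence,
$$0\le T_n(u)-T_n(\varepsilon)\le\sum_{k\ge1}\frac{\min\{\omega_n,u_k-\varepsilon_k\}}k\longrightarrow0 .$$
By Theorem 1, (U) forces $T_n(\varepsilon)\to0$, and hence $T_n(u)\to0$.

**Necessity in (a) for general $\nu$.** The sequence $Y(k)=ku_k^p$ is nondecreasing and at most $\nu(k)^p$, and $Y(k)/k$ is nonincreasing. Put $Z(0)=0$ and
$$Z(k)=\tfrac12\inf_{j\ge1}Y(j)(1+k/j)\qquad(k\ge1).$$
Then $Z$ is concave and nondecreasing, and $Y/2\le Z\le Y$. Thus $V_p[Z^{1/p}]\subset V_p[\nu]$ and $(Z(k)/k)^{1/p}\ge u_k/2$. The concave case, applied to $Z^{1/p}$, completes the proof of (a).

**The lower bound in (b).** Let $m=m(n)$ be the largest $k\le n$ with $u_k\ge8\omega_n$, or $0$ if there is none. We claim that
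$$\sum_{m<k\le n}\frac{e_n(u_k)-e_n(\varepsilon_k)}k\le8(1+p)\omega_n. \tag{4.3}$$
The sum is empty if $m=n$. Otherwise Lemma 2.1 and (4.2) bound it by $(1+p)u_{m+1}$, and $u_{m+1}<8\omega_n$.

Set $x_k=u_m$ for $k\le m$ and $x_k=\varepsilon_k$ for $k>m$. Then $x^p$ is obtained by averaging $\varepsilon^p$ over its first $m$ terms. Averaging a nonincreasing sequence over a block of consecutive indices preserves monotonicity and does not increase partial sums. Hence $x\in\mathcal D$ and $N(x)\le1$.

For $k\le m$ we have $e_n(x_k)=e_n(u_k)$, because both arguments exceed $4\omega_n$. So $F_n(x)\ge F_n(u)-Cp\,\omega_n$ by (4.3), and Theorem 2 gives (b).

**Proof of (c).** We have $m(n)\to\infty$. Also, by (b) and Theorem 2, $\mathcal E_n\sim F_n(u)$ and $\omega_n=o(F_n(u))$. Put $n_0=1$. Choose $n_j$ so that $m_j=m(n_j)$ satisfies
$$m_j>n_{j-1},\qquad\nu(m_j)^p\ge2\nu(n_{j-1})^p,\qquad\omega_{n_j}(p+\log n_{j-1})\le F_{n_j}(u)/j .$$
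Obtain $z^p$ by averaging $\varepsilon^p$ over each of the disjoint blocks $(n_{j-1},m_j]$. Then $z\in\mathcal D$ and $N(z)\le1$.

On block $j$ we have $z_k^p\ge u_{m_j}^p/2$, so $z_k\ge4\omega_{n_j}$. On $(m_j,n_j]$ we have $z_k=\varepsilon_k$. By (4.3),
$$F_{n_j}(z)\ge F_{n_j}(u)-C\omega_{n_j}(p+\log n_{j-1})\ge(1-C/j)F_{n_j}(u).$$
Apply Theorem 3(b) to $z$ with $r_n=F_n(u)$. ∎

## 5. Schramm and Waterman classes

**Proof of Theorem 5.** For $x\in\mathcal D$ put $\varrho(x)=\sum_k\phi_k(x_k)$. For any permutation $\pi$ we have $\phi_j(x_{\pi(j)})\le\phi_m(x_m)$, where $m=\min\{j,\pi(j)\}$. Each $m$ arises at most twice, so
$$\sum_j\phi_j(x_{\pi(j)})\le2\varrho(x).$$
By convexity, it follows that $N(x)<\infty$ if and only if $\varrho(cx)<\infty$ for some $c>0$. The condition $T_n(x)\to0$ is unaffected by positive scaling. By Theorem 1, (U) is therefore equivalent to
$$T_n(x)\to0\quad\text{whenever }x\in\mathcal D\text{ and }\varrho(x)<\infty. \tag{5.1}$$

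Let $H_m=\sum_{k\le m}1/k$, with $H_0=0$ and $\Phi_0=0$. Define
$$\tilde G_n(R)=\int_0^{\omega_n}\max_{0\le m\le n}\big(H_m-R\Phi'_m(t)\big)\,dt .$$
Since $|\tilde G_n-G_n|\le\omega_n$, we may work with $\tilde G_n$. We claim that
$$\tilde G_n(R)=\max\{T_n(y)-R\varrho(y):\ y\in\mathcal D,\ y_1\le\omega_n,\ y_{n+1}=0\}. \tag{5.2}$$

For such a $y$, put $d(t)=\#\{k:y_k>t\}$. Then
$$T_n(y)-R\varrho(y)=\int_0^{\omega_n}\big(H_{d(t)}-R\Phi'_{d(t)}(t)\big)\,dt\le\tilde G_n(R).$$
For equality, let $m(t)$ be the smallest maximizer of $H_m-R\Phi_m'(t)$ over $0\le m\le n$. It is nonincreasing in $t$, because $\Phi'_{l}-\Phi'_m$ is nondecreasing for $l>m$. Let $y_k$ be the measure of $\{t\in(0,\omega_n):m(t)\ge k\}$. Then $d(t)=m(t)$ almost everywhere, which proves (5.2).

*Sufficiency.* Let $x\in\mathcal D$ with $\varrho(x)<\infty$. By (5.2),
$$T_n(x)\le\tilde G_n(R)+R\sum_k\phi_k(\min\{x_k,\omega_n\}).$$
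The last sum tends to $0$ by dominated convergence. Letting $n\to\infty$ and then $R\to\infty$ gives (5.1).

*Necessity.* The quantity $\tilde G_n(R)$ is nonincreasing in $R$. So if the condition fails, there are $\eta>0$ and $n_j\to\infty$ with $\tilde G_{n_j}(2^j)>\eta$. Let $y^{(j)}$ be the corresponding maximizers in (5.2), and put
$$z^{(j)}=\frac{\eta}{T_{n_j}(y^{(j)})}\,y^{(j)}.$$
The scalar factor is less than $1$. Hence $T_{n_j}(z^{(j)})=\eta$, and convexity gives $\varrho(z^{(j)})\le\eta2^{-j}$. The termwise supremum $x=\sup_jz^{(j)}$ lies in $\mathcal D$. It satisfies $\varrho(x)\le\sum_j\varrho(z^{(j)})<\infty$ and $T_{n_j}(x)\ge\eta$. Thus (5.1) fails. ∎

**Proof of Corollary 6.** Write $W_m=\sum_{k\le m}1/\lambda_k$.

(a) Here $G_n(R)=\omega_n\max_{m\le n}(\log m-RW_m)_+$. Since $\omega_n$ is nonincreasing and tends to $0$,
$$\limsup_nG_n(R)=\limsup_m\ \omega_m(\log m-RW_m)_+ .$$
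If this exceeds some $\eta>0$ for every $R$, take $R=j$ and choose $n_j\to\infty$ with $\omega_{n_j}(\log n_j-jW_{n_j})>\eta$. This sequence has both stated properties. Conversely, a sequence with those properties makes the upper limit at least $\inf_j\omega_{n_j}\log n_j$ for every $R$.

(b) Here $\Phi_m'(t)=2tW_m$, and $W_m\asymp\log^2m$ for $m\ge2$. If $n\ge2$ and $Rt$ is below a small absolute constant, then
$$\max_{m\le n}(\log m-2RtW_m)_+\asymp\min\{\log n,1/(Rt)\}.$$
The upper bound follows by maximizing a quadratic in $\log m$. For the lower bound, take the largest $m\le n$ with $Rt\log m\le c$, where $c$ is a small absolute constant.

Integrating, we get for fixed $R$ and all large $n$, with absolute constants,
$$G_n(R)\asymp R^{-1}\log(1+R\,\omega_n\log n).$$
The iterated limit in Theorem 5 is therefore zero exactly when $\omega_n\log n$ is bounded. ∎

**Remark.** Take $\omega_n\asymp1/\log n$ in (b). The class then has (U). However, for small $c>0$, the sequence $x$ with $n$ terms equal to $c/\log n$ has $N(x)\le1$ and $T_n(x)\asymp1$. By Theorem 2, $\mathcal E_n\not\to0$.

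So (U) is not in general equivalent to $\mathcal E_n\to0$, although it is for the classes of [2] and [4]. This class also lies in no $V_p[\nu]$ satisfying (1.1). By the closed graph theorem such an inclusion would be bounded, and then (4.1) and Theorem 2 would give $\mathcal E_n\to0$.

## 6. The $K$-functional of $(BV_q,BV_p)$

In this section functions are defined on $[0,1]$ and need not be continuous. Write $\operatorname{Var}_pf=\sup_nv_p(n,f)$. For $1\le p<q<\infty$ put $\sigma=1/p-1/q$ and
$$K(f,t)=\inf_{g\in BV_p}\{\operatorname{Var}_q(f-g)+t\operatorname{Var}_pg\}.$$
Theorem 4.2 of [4] treats the endpoint couple $(L^\infty,BV_p)$. Remark 4.3 there suggests that $K(f,t)\asymp t\,v_p([t^{-1}]^{1/\sigma},f)$ for finite $q$.

A second term is needed, as in Holmstedt's formula for sequence spaces. Define
$$\tau_q(n,f)=\sup\Big(\sum_{j>n}|f(I_j)|^q\Big)^{1/q}.$$
The supremum is over finite nonoverlapping families, ordered so that $|f(I_1)|\ge|f(I_2)|\ge\cdots$.

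**Theorem 7.** For $f\in BV_q$ and $n\ge1$, put $U=n^{-\sigma}v_p(n,f)+\tau_q(n,f)$. Then
$$\tfrac12U\le K(f,n^{-\sigma})\le8U .$$
For all $1\le p<q<\infty$ there is a continuous $f\in BV_q$ such that
$$\frac{K(f,n^{-\sigma})}{n^{-\sigma}v_p(n,f)}\longrightarrow\infty .$$

Since $K(f,\cdot)$ is nondecreasing and concave, this determines it up to absolute constants on $(0,1]$.

*Proof. Lower bound.* Let $g\in BV_p$. By Hölder's inequality,
$$n^{-\sigma}v_p(n,f)\le\operatorname{Var}_q(f-g)+n^{-\sigma}\operatorname{Var}_pg .$$
From any nonoverlapping family, delete the $n$ intervals with the largest $|g(I)|$. The remaining increments of $g$ are at most $n^{-1/p}\operatorname{Var}_pg$ in absolute value, so their $\ell^q$ norm is at most $n^{-\sigma}\operatorname{Var}_pg$. Deleting instead the $n$ largest increments of $f$ can only decrease the $\ell^q$ norm of the remaining increments of $f$. Hence $\tau_q(n,f)$ obeys the same bound, and $U\le2K(f,n^{-\sigma})$.

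*Upper bound.* If $U=0$, then $f$ is constant. Otherwise normalize $U=n^{1/q}$, so that $v_p(n,f)^p\le n$ and $\tau_q(n,f)^q\le n$. Put $\phi(a)=\min\{a^p,a^q\}$. Every nonoverlapping family satisfies
$$\sum_j\phi(|f(I_j)|)\le2n. \tag{6.1}$$

We use the standard control function: let $\chi(t)$ be the supremum of these sums over families in $[0,t]$. It is nondecreasing, and $\phi(|f(b)-f(a)|)\le\chi(b)-\chi(a)$ for $a<b$. The sets
$$Q_1=\{\chi\le1\},\qquad Q_i=\{i-1<\chi\le i\}\quad(2\le i\le2n)$$
are intervals, possibly empty or degenerate, that partition $[0,1]$. On each of them $f$ has oscillation at most $1$. Choose $t_i$ in each nonempty $Q_i$, and put $g=f(t_i)$ on $Q_i$. Then $|f-g|\le1$.

In a nonoverlapping family, fewer than $2n$ intervals have their endpoints in different sets $Q_i$. The increments of $g$ on these are increments of $f$ on nonoverlapping intervals $[t_i,t_{i'}]$. Hence
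$$(\operatorname{Var}_pg)^p\le v_p(2n,f)^p\le2n.$$
On these same intervals $|(f-g)(I)|\le2$. On all the others, $|(f-g)(I)|^q=\phi(|f(I)|)$. By (6.1), $(\operatorname{Var}_q(f-g))^q\le2n(1+2^q)$. Therefore
$$K(f,n^{-\sigma})\le3(2n)^{1/q}+n^{-\sigma}(2n)^{1/p}\le8n^{1/q}=8U .$$

*Counterexample.* For $k\ge1$, place a triangular bump of height $b_k=k^{-1/q}\log^{-2}(k+1)$ on $[2^{-k},2^{1-k}]$, and put $f(0)=0$. This function is continuous. By the flank argument of Lemma 2.3, its rearranged increments have partial sums at most those of $(b_1,b_1,b_2,b_2,\dots)$. Hence $f\in BV_q$ and
$$n^{-\sigma}v_p(n,f)\le n^{-\sigma}\Big(2\sum_{k\le n}b_k^p\Big)^{1/p}=O\big((\log n)^{-2}\big).$$
Taking one flank from each bump gives
$$\tau_q(n,f)\ge\Big(\sum_{k>n}b_k^q\Big)^{1/q}\asymp(\log n)^{-2+1/q}.$$
Since $K(f,n^{-\sigma})\ge\frac12\tau_q(n,f)$, the ratio tends to infinity. ∎

## References

1. E. I. Berezhnoi, Spaces of functions of generalized bounded variation. II. Questions of uniform convergence of Fourier series, *Siberian Math. J.* 42 (2001), 435–449.
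2. Z. A. Chanturiya, On uniform convergence of Fourier series, *Mat. Sb.* 100(142) (1976), 534–554.
3. A. V. Efimov, Approximation of continuous periodic functions by Fourier sums, *Izv. Akad. Nauk SSSR Ser. Mat.* 24 (1960).
4. G. H. Esslamzadeh, M. M. Goodarzi, M. Hormozi and M. Lind, The modulus of $p$-variation and its applications, arXiv:2011.07411.
5. S. M. Nikol'skii, The Fourier series of a function with a given modulus of continuity, *Dokl. Akad. Nauk SSSR* 52 (1946).
6. K. I. Oskolkov, Generalized variation, the Banach indicatrix, and the uniform convergence of Fourier series, *Math. Notes* 12 (1972), 619–625.
7. A. Yu. Popov and T. Yu. Semenova, Refinement of the estimate for the rate of uniform convergence of the Fourier series of a continuous periodic function of bounded variation, *Math. Notes* 113 (2023), 525–537.
8. M. Schramm, Functions of $\Phi$-bounded variation and Riemann–Stieltjes integration, *Trans. Amer. Math. Soc.* 287 (1985), 49–63.
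9. T. Yu. Semenova, Estimate for the rate of uniform convergence of the Fourier series of a continuous periodic function of bounded $p$-variation, *Math. Notes* 115 (2024), 258–268.
10. D. Waterman, On convergence of Fourier series of functions of generalized bounded variation, *Studia Math.* 44 (1972), 107–117.
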